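\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[A short proof of subadjunction]{A short proof of subadjunction for quasi-log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Nqklt}{Nqklt}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Supp}{Supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conventions}{Conventions}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's subadjunction theorem for arbitrary
strata of quasi-log canonical pairs. It uses neither variations of
Hodge structure nor a semipositivity theorem. The main point is that a
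curve on which the moduli divisor is negative can be contracted after
some blow-ups, and that such a contraction contradicts the relative
vanishing theorem for simple normal crossing pairs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Kawamata's subadjunction theorem \cite[Theorem 1]{kawamata} says,
roughly, that the restriction of a log canonical divisor to a minimal
log canonical center becomes a kawamata log terminal log canonical
divisor once an ample divisor is added. Fujino extended it to all
strata, minimal or not, of the quasi-log canonical pairs introduced by
Ambro in \cite{ambro-qlog}. The purpose of this paper is to give a
simpler proof of this extension.

\begin{thm}[{Subadjunction for qlc strata,
\cite[Theorem 1.1]{fujino-sub}}]\label{thm-main}
Let $W$ be a qlc stratum of a quasi-log canonical pair $[X,\omega]$,
with normalization $\nu\colon W^\nu\to W$. Suppose that $W^\nu$ is
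quasi-projective. Then, for every ample $\mathbb R$-divisor $H$ on
$W^\nu$, there is a boundary $\mathbb R$-divisor $\Delta$ on $W^\nu$
satisfying
$$
K_{W^\nu}+\Delta\sim_{\mathbb R}\nu^*(\omega|_W)+H
\quad\text{and}\quad
\nu_*\mathcal J(W^\nu,\Delta)=\mathcal I_{\Nqklt(W,\omega|_W)}.
$$
In particular, $\Nklt(W^\nu,\Delta)=\nu^{-1}\Nqklt(W,\omega|_W)$ as
schemes. When $[X,\omega]$ has a $\mathbb Q$-structure and $H$ is a
$\mathbb Q$-divisor, $\Delta$ can be chosen to be a
$\mathbb Q$-divisor with
$K_{W^\nu}+\Delta\sim_{\mathbb Q}\nu^*(\omega|_W)+H$.
\end{thm}

In \cite{fujino-sub}, Theorem \ref{thm-main} is deduced from the
normalization theorem \cite[Theorem 1.1]{fujino-liu} and the structure
theorem \cite[Theorem 1.7]{fujino-slc-trivial}. The difficulty lies in
the latter, that is, in showing that a moduli divisor is nef on some
birational model. This is done there by taking a cyclic cover of a
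reducible fibration, interpreting the moduli divisor Hodge
theoretically after a base change, and applying the theory of
variations of mixed Hodge structure of \cite{fujino-fujisawa}. The
later treatments \cite{fujino-hashizume} and \cite{fujino-qlog} rest
on the same theory.

\medskip

We use none of these results. Apart from resolution of singularities
and other general facts, our proof has two inputs. One is the
Ambro--Fujino vanishing theorem, together with quasi-log adjunction.
These belong to the foundations of the subject, and adjunction is
needed even to state Theorem \ref{thm-main}. The other is the
toroidalization theorem of Abramovich and Karu.

The idea is as follows. Log canonical thresholds define a moduli
divisor $M_S$ on every smooth projective variety $S$ birational to
$W$. Suppose that $-M_S$ is ample relative to a morphism $\pi$. For
suitable smooth subvarieties $\Gamma$ contracted by $\pi$, the
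vanishing theorem then kills the top direct image of
$\mathcal O_\Gamma(K_\Gamma)$, which is impossible by Serre duality
(Lemma \ref{lem-key}). We use this twice. When $\pi$ is a smooth
blow-up, it shows that $M_S$ can only decrease on higher models.
Toroidalization gives the opposite inequality, so $M_S$ eventually
commutes with pull-back. If it were then negative on a curve, we could
make that curve contractible by blowing up, and the contraction would
be another forbidden $\pi$.

No finite cover or base change occurs in the argument, and real
coefficients need no separate treatment. The normalization theorem is
replaced by a direct description of $\mathcal I_{\Nqklt(W,\omega|_W)}$
by valuations (Lemma \ref{lem-ideal}).

\begin{rem}[Sources of the ideas]\label{rem-credit}
The definition of the moduli divisor through thresholds is due to
Kawamata \cite{kawamata} and Ambro \cite{ambro-bp}, and to Fujino
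\cite{fujino-slc-trivial} for reducible total spaces. That vanishing
theorems imply semipositivity goes back to Koll\'ar \cite{kollar}, and
Fujino \cite{fujino-semi} used this principle for families of semi-log
canonical pairs. Ambro, Cascini, Shokurov, and Spicer \cite{acss} used
toroidalization and the minimal model program for foliations to prove
positivity of the moduli part when the total space is normal and the
boundary is generically effective. Neither condition is available
here. The perturbation that ends Section \ref{sec-proof} is the usual
one, and we follow \cite{fujino-sub} for it. What appears to be new is
the use of Lemma \ref{lem-key} and of the contraction in Section
\ref{sec-nef}.
\end{rem}

\begin{rem}\label{rem-scope}
The vanishing theorem is itself proved with the mixed Hodge structure
of a fixed variety; what we remove is the theory of variations. That
theory gives more information on $M_S$ than we obtain. For example, it
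identifies the models on which $M_S$ stabilizes, and it writes $M_S$
as a positive combination of nef Cartier divisors
(see \cite[Theorem 1.8]{fujino-hashizume}). Theorem \ref{thm-main}
does not need these refinements.
\end{rem}

The paper is arranged as follows. Section \ref{sec-prelim} fixes the
definitions, and Section \ref{sec-review} states the quoted theorems.
In Section \ref{sec-thresholds}, we define the thresholds and express
the ideal of the non-qklt locus through them. Section \ref{sec-nef}
proves that the moduli divisor is nef. Theorem \ref{thm-main} is
deduced in Section \ref{sec-proof}.

\begin{conventions}
All schemes are separated and of finite type over $\mathbb C$.
Varieties are integral, except that simple normal crossing varieties
may be reducible. We abbreviate \lq simple normal crossing\rq\ to
\emph{snc}. For an $\mathbb R$-divisor $B$, the symbols $B^{<1}$,
$B^{=1}$, $\lfloor B\rfloor$, $\lceil B\rceil$, and $\{B\}$ have their
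usual meaning. We call $B$ a \emph{subboundary} if its coefficients
are at most one, and a \emph{boundary} if it is also effective. An
ample $\mathbb R$-divisor is a positive combination of ample Cartier
divisors.
\end{conventions}

\section{Preliminaries}\label{sec-prelim}

Our general references are \cite{kollar-mori} and
\cite{fujino-foundations}.

\begin{defn}[Divisors of function fields]\label{def-div}
Let $V$ be a variety. A \emph{divisor of} $\mathbb C(V)$ is a prime
divisor $F$ on a normal variety birational to $V$, identified with its
valuation $\ord_F$. It need not have a center on $V$ if $V$ is not
complete.

Let $V\to S$ be a dominant morphism of varieties. We call $F$
\emph{horizontal} if $\ord_F$ is trivial on $\mathbb C(S)$, and
\emph{vertical} otherwise. In the second case,
$$
\ord_F|_{\mathbb C(S)}=m_F\ord_E
$$
for a positive integer $m_F$ and a divisor $E$ of $\mathbb C(S)$, and
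we say that $F$ \emph{lies over} $E$. Indeed, the extension of residue
fields has transcendence degree at most $\dim V-\dim S$. So the
residue field of the restricted valuation has transcendence degree
$\dim S-1$, and \cite[Lemma 2.45]{kollar-mori} applies.
\end{defn}

\begin{defn}[Log discrepancies and multiplier ideals]\label{def-disc}
Let $V$ be a normal variety and $B$ an $\mathbb R$-divisor with
$K_V+B$ $\mathbb R$-Cartier. If $F$ has a center on $V$, then
$A_{V,B}(F)$ denotes its \emph{log discrepancy}, that is, its
discrepancy plus one. For an $\mathbb R$-Cartier divisor $G$, we have
$A_{V,B+G}(F)=A_{V,B}(F)-\ord_FG$.

Suppose that $V$ is smooth and that $B$ is a subboundary with snc
support. Then $A_{V,B}\geq 0$. The centers of the divisors $F$ with
$A_{V,B}(F)=0$, called \emph{log canonical centers}, are the
irreducible components of the intersections of components of $B^{=1}$.

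If $B$ is effective, $p\colon V'\to V$ is a resolution, and
$K_{V'}+B'=p^*(K_V+B)$ with $\Supp B'$ snc, then
$\mathcal J(V,B)=p_*\mathcal O_{V'}(-\lfloor B'\rfloor)$ is the
\emph{multiplier ideal}. It defines the subscheme $\Nklt(V,B)$.
\end{defn}

\begin{defn}[Simple normal crossing pairs]\label{def-snc}
Let $Z$ be a reduced divisor and $\Delta_N$ an $\mathbb R$-divisor on
a smooth variety $N$, without common components, such that
$Z\cup\Supp\Delta_N$ is snc. Then $(Z,\Delta_Z)$, where
$\Delta_Z=\Delta_N|_Z$, is a \emph{globally embedded snc pair}. A pair
which has this form Zariski locally is an \emph{snc pair}. On each
irreducible component $Z_i$, write
$K_{Z_i}+\Delta_i=(K_Z+\Delta_Z)|_{Z_i}$, so that $\Delta_i$ is the
sum of $\Delta_Z|_{Z_i}$ and the intersections of $Z_i$ with the other
components. For a subboundary $\Delta_Z$, the \emph{strata} of
$(Z,\Delta_Z)$ are the $Z_i$ and the log canonical centers of the
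pairs $(Z_i,\Delta_i)$.
\end{defn}

\begin{defn}[Quasi-log canonical pairs]\label{def-qlc}
A \emph{quasi-log canonical} (\emph{qlc}) \emph{pair} $[X,\omega]$
consists of a scheme $X$, an $\mathbb R$-line bundle $\omega$, and a
proper morphism $f\colon(Z,\Delta_Z)\to X$ from a globally embedded
snc pair, where $\Delta_Z$ is a subboundary, such that
$K_Z+\Delta_Z\sim_{\mathbb R}f^*\omega$ and the natural map
\begin{equation}\label{eq-qlc}
\mathcal O_X\longrightarrow
f_*\mathcal O_Z(\lceil-\Delta_Z^{<1}\rceil)
\end{equation}
is an isomorphism. It has a \emph{$\mathbb Q$-structure} if $\omega$,
$\Delta_Z$, and the equivalence are defined over $\mathbb Q$. The
images of the strata of $(Z,\Delta_Z)$ are the \emph{qlc strata}. The
union of those which are not irreducible components of $X$, with its
reduced structure, is $\Nqklt(X,\omega)$. Its ideal sheaf is
$\mathcal I_{\Nqklt(X,\omega)}$.
\end{defn}

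\section{Quick review of vanishing and toroidalization}\label{sec-review}

Here are the three theorems that we quote. The first two originate in
\cite{ambro-qlog}.

\begin{thm}[{Vanishing, \cite[Theorem 1.1 (ii)]{fujino-vanishing}}]
\label{thm-van}
Let $(Y,\Delta_Y)$ be an snc pair with $\Delta_Y$ a boundary
$\mathbb R$-divisor. Let $h\colon Y\to S$ be a proper morphism and
$\pi\colon S\to T$ a projective morphism, where $S$ and $T$ are
varieties. If $L$ is a Cartier divisor on $Y$ and $L-(K_Y+\Delta_Y)$
is $\mathbb R$-linearly equivalent to the pull-back of a $\pi$-ample
$\mathbb R$-divisor on $S$, then $R^j\pi_*(h_*\mathcal O_Y(L))=0$ for
all $j>0$.
\end{thm}

\begin{thm}[{Adjunction, \cite[Theorem 6.3.5 (i)]{fujino-foundations}}]
\label{thm-adj}
If $W$ is a qlc stratum of a qlc pair $[X,\omega]$, then
$[W,\omega|_W]$ is a qlc pair whose qlc strata are those of
$[X,\omega]$ contained in $W$.
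\end{thm}

The structure on $W$ comes from $(Z,\Delta_Z)$ by blowing up and
restricting. Thus it is a $\mathbb Q$-structure if the original one
is.

\begin{thm}[{Toroidalization, \cite[Theorem 1.1]{adk} and
\cite[Proposition 4.4]{ak}}]\label{thm-tor}
Let $V^\flat\to S^\flat$ be a surjective morphism of projective
varieties and let $D^\flat\subsetneq V^\flat$ be a closed subset.
There are projective birational morphisms $V\to V^\flat$ and
$S\to S^\flat$ and an induced morphism $g\colon(V,D)\to(S,\Sigma)$
which is toroidal and equidimensional, such that $S$ is smooth,
$\Sigma$ is snc, and $V\setminus D$ maps isomorphically onto an open
subset of $V^\flat\setminus D^\flat$.
\end{thm}

Here \emph{toroidal} means that $g$ is formally locally a dominant
toric morphism of normal toric varieties, with $D$ and $\Sigma$ as the
toric boundaries. In particular, $K_V+D$ is Cartier and
$g^{-1}(\Sigma)\subset D$. We need one more standard property.

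\begin{lem}\label{lem-tor}
In Theorem \ref{thm-tor}, if a divisor $F$ of $\mathbb C(V)$ lies over
$E$, then $A_{V,D}(F)\geq m_FA_{S,\Sigma}(E)$.
\end{lem}

\begin{proof}
A toroidal resolution of $(V,D)$ is crepant, so we may assume that $V$
is smooth. A dominant toric morphism is injective on characters. Hence
$g^*\Omega^1_S(\log\Sigma)$ is a subbundle of $\Omega^1_V(\log D)$. At
the generic point of the center of $F$, the sheaf
$\mathcal O_V(K_V+D)$ therefore has a generator $g^*\alpha\wedge\beta$,
where $\alpha$ is a local generator of $\mathcal O_S(K_S+\Sigma)$ and
$\beta$ is a logarithmic form. If $z$ is a uniformizer of $\ord_E$,
then $\alpha=z^{A_{S,\Sigma}(E)}\alpha_0$ with $\alpha_0$ logarithmic
along $E$. Logarithmic forms pull back to logarithmic forms, so
$g^*\alpha_0\wedge\beta$ has at most a simple pole along $F$. Thus
$$
A_{V,D}(F)=1+\ord_F(g^*\alpha\wedge\beta)\geq m_FA_{S,\Sigma}(E),
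$$
as claimed.
\end{proof}

\section{Thresholds of qlc pairs}\label{sec-thresholds}

In this section and the next, we fix a qlc pair $[X,\omega]$, given by
$f\colon(Z,\Delta_Z)\to X$, such that $X$ is a variety of dimension
$n\geq 1$. We represent $\omega$ by an $\mathbb R$-Cartier divisor. A
\emph{model} is a smooth projective variety $S$ together with an
identification $\mathbb C(S)=\mathbb C(X)$. Canonical divisors on all
models are defined by one rational $n$-form.

Since $X$ need not be complete, we first extend the log discrepancies
to divisors at infinity. Let $Z'$ be the union of the components $Z_i$
of $Z$ that dominate $X$. From now on, the index $i$ refers only to
these components. Write $K_{Z'}+\Delta_{Z'}=(K_Z+\Delta_Z)|_{Z'}$.
This divisor is $\mathbb R$-linearly equivalent to $f^*\omega$. Hence
there is an equality of $\mathbb R$-Cartier divisors on $Z'$
\begin{equation}\label{eq-form}
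\Delta_{Z'}-f^*\omega=-\ddiv(\eta)-\sum_kr_k\ddiv(\phi_k),
\end{equation}
where $r_k\in\mathbb R$, $\eta$ is a rational top form, the $\phi_k$
are rational functions, and $\eta$ and the $\phi_k$ are nonzero on
every $Z_i$.

The right-hand side of \eqref{eq-form} makes sense on any normal
variety $V$ birational to some $Z_i$, and on any snc variety $V$
birational to $Z'$, if $\eta$ is viewed as a rational section of the
canonical sheaf of $V$. We denote it by $B_V$. Then
$K_V+B_V\sim_{\mathbb R}0$. For a divisor $F$ of $\mathbb C(Z_i)$, put
$$
A(F)=1+\ord_F\eta+\sum_kr_k\ord_F\phi_k.
$$
This equals $A_{V,B_V}(F)$ for every normal $V$ on which $F$ has a
center. Adjunction gives $B_{Z_i}=\Delta_i-f^*\omega$, so
\begin{equation}\label{eq-A}
A(F)=A_{Z_i,\Delta_i}(F)+\ord_Ff^*\omega
\end{equation}
when $F$ has a center on $Z_i$. As $f$ is proper, this applies to
every horizontal $F$, and shows that $A(F)\geq 0$ for such $F$.

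\begin{defn}[Thresholds]\label{def-t}
For a divisor $E$ of $\mathbb C(X)$, put
$$
t(E)=\inf_F\frac{A(F)}{m_F},
$$
where $F$ runs over the divisors of all the fields $\mathbb C(Z_i)$
that lie over $E$.
\end{defn}

To compute $t$ on a model $S$, choose a nonempty common open subset
$U$ of $X$ and $S$, and put $Z_U=f^{-1}(U)$. We always take $U$ so
small that $\omega|_U=0$ and every stratum of
$(Z_U,\Supp\Delta_Z|_{Z_U})$ is smooth over $U$. The following
compactification is routine; compare
\cite[Lemma 3.6]{fujino-vanishing}.

\begin{lem}\label{lem-comp}
The morphism $Z_U\to U$ extends to a proper morphism $h\colon Y\to S$,
with $Z_U=h^{-1}(U)$ dense in $Y$, having the following properties.
\begin{itemize}
\item[(i)] The complement $D_Y$ of $Z_U\setminus\Supp\Delta_Z$ in $Y$
is a divisor, and $(Y,D_Y)$ is an snc pair.
\item[(ii)] $(Y,B_Y+h^*G)$ is an snc pair for every
$\mathbb R$-divisor $G$ on $S$ with $G|_U=0$.
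\end{itemize}
\end{lem}

\begin{proof}
Let $(N,\Delta_N)$ be as in Definition \ref{def-snc}. After removing
$Z\setminus Z_U$ from $N$, take a completion $\overline N$ of $N$. The
rational map from the closure of $Z_U$ to $S$ is resolved by blowing
up a closed subscheme disjoint from $Z_U$
(apply \cite[Corollaire 5.7.12]{rg} to its graph). Blow up
$\overline N$ along this subscheme. Then take a resolution, isomorphic
over $N$, on which the closure of $Z_U\cup\Supp\Delta_N$ and the
complement of $N$ together form an snc divisor (see \cite{szabo}). The
closure $Y$ of $Z_U$ maps to $S$ and satisfies (i). We have
$h^{-1}(U)=Z_U$ because $Z_U$ is proper over $U$.

The $\mathbb R$-Cartier divisor $B_Y+h^*G$ restricts to $\Delta_Z$ on
$Z_U$, so it is zero off $D_Y$. Hence it is a real combination of
Cartier divisors supported on $D_Y$. Locally, write
$Y=\{x_1\cdots x_a=0\}$ and $D_Y=\{y_1\cdots y_b=0\}$. On each branch
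of $Y$, an equation of such a Cartier divisor is a unit times a
Laurent monomial in the $y_j$. Restricting to the intersection of two
branches shows that the monomials agree and that the units glue. This
proves (ii).
\end{proof}

Let $Y_i$ be the component of $Y$ birational to $Z_i$. By (i), every
component of the double locus of $Y$ meets $Z_U$, and so is
horizontal. Any other prime divisor $F$ on $Y_i$ has coefficient
$1-A(F)$ in $B_Y$.

\begin{lem}\label{lem-min}
Let $P$ be a prime divisor on $S$. The infimum defining $t(P)$ is
attained by a prime divisor on some $Y_i$. If $P$ meets $U$, then
$t(P)=1$.
\end{lem}

\begin{proof}
Let $\tau$ be the minimum of $A(F)/m_F$ over the prime divisors $F$ on
the $Y_i$ with $h(F)=P$. Over a neighborhood of the generic point of
$P$, each $B_{Y_i}+\tau h^*P$ is a subboundary. Its support is snc
there, by Lemma \ref{lem-comp} if $P\cap U=\emptyset$, and by the
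choice of $U$ otherwise. Its log discrepancies are therefore
nonnegative, which means that $A(F)\geq\tau m_F$ for every $F$ lying
over $P$. Thus $t(P)=\tau$. If $P$ meets $U$, then $A(F)=m_F=1$ for
all the divisors used to define $\tau$.
\end{proof}

Every divisor of $\mathbb C(X)$ appears on some model, so $t(E)$ is
always a minimum. The lemma also allows the next definition.

\begin{defn}[Discriminant and moduli divisors]\label{def-M}
For a model $S$, put
$$
\Lambda_S=\sum_P(1-t(P))P,\qquad M_S=-(K_S+\Lambda_S),\qquad
A_S=A_{S,\Lambda_S},
$$
where $P$ runs over the prime divisors on $S$.
\end{defn}

Thus $A_S$ and $t$ agree on the prime divisors of $S$. For a morphism
of models $\sigma\colon S'\to S$, comparing coefficients gives
\begin{equation}\label{eq-compare}
K_{S'}+\Lambda_{S'}=\sigma^*(K_S+\Lambda_S)
+\sum_{P\subset S'}\bigl(A_S(P)-t(P)\bigr)P.
\end{equation}

We end this section by showing that $t$ determines the non-qklt
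locus. Note that $X$ is not assumed to be normal.

\begin{lem}\label{lem-ideal}
Let $X_0\subset X$ be a nonempty open subset and let
$u\in\mathbb C(X)^*$. Then
$u\in H^0(X_0,\mathcal I_{\Nqklt(X,\omega)})$ if and only if
$$
\ord_Eu+t(E)-\ord_E\omega>0
$$
for every divisor $E$ of $\mathbb C(X)$ with a center on $X_0$.
\end{lem}

\begin{proof}
We may assume that $X_0=X$. By \eqref{eq-A}, the properness of $f$,
and the fact that $t(E)$ is a minimum, the condition says that
\begin{equation}\label{eq-up}
\ord_Fu+A_{Z_i,\Delta_i}(F)>0
\end{equation}
for all $i$ and all vertical $F$ with a center on $Z_i$.

Let $u$ be a section of $\mathcal I_{\Nqklt(X,\omega)}$. Both terms in
\eqref{eq-up} are nonnegative. If the second is zero, then the center
of $F$ is a stratum of $(Z,\Delta_Z)$ that does not dominate $X$. It
maps into $\Nqklt(X,\omega)$, so the first term is positive.

Conversely, assume \eqref{eq-up}. For a vertical prime divisor $F$ on
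$Z_i$, it gives $\ord_Fu\geq\lfloor\mult_F\Delta_i\rfloor$. For a
horizontal one, $\ord_Fu=0$. Hence $u$ defines a section $s_i$ of
$\mathcal O_Z(\lceil-\Delta_Z^{<1}\rceil)|_{Z_i}$. A non-dominant
stratum contained in $Z_i$ is not contained in $\Supp\Delta_Z^{<1}$,
and it is the center of a vertical $F$ with $A_{Z_i,\Delta_i}(F)=0$.
By \eqref{eq-up}, $s_i$ vanishes on it.

Take the zero section on every non-dominant component of $Z$. On an
irreducible component of the double locus of $Z$, the two sections
that meet there are both given by $u$ if it dominates $X$, and are
both zero if it does not. Since $Z$ is snc, they glue to a section of
$\mathcal O_Z(\lceil-\Delta_Z^{<1}\rceil)$ vanishing on all
non-dominant strata. By \eqref{eq-qlc}, this section is the pull-back
of a regular function on $X$. That function is $u$, and it vanishes on
$\Nqklt(X,\omega)$.
\end{proof}

\section{Nefness of the moduli divisor}\label{sec-nef}

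The following lemma is our only direct use of the vanishing theorem.

\begin{lem}\label{lem-key}
Let $S$ be a model and let $\Theta=\Theta_1+\cdots+\Theta_k$ be a
reduced snc divisor on $S$ such that the intersection $\Gamma$ of its
prime components $\Theta_j$ is nonempty and irreducible. For $k=0$, we
put $\Gamma=S$. Assume that $k=1$ or that $t=A_S$. Let
$\pi\colon S\to T$ be a morphism to a projective variety such that
$$
d:=\dim\Gamma-\dim\pi(\Gamma)>0
$$
and all fibers of $\pi$ have dimension at most $d$. Then $-M_S$ is not
$\pi$-ample.
\end{lem}

\begin{proof}
Choose $U$ disjoint from $\Theta$ and take $h\colon Y\to S$ as in
Lemma \ref{lem-comp}. Put
$$
B=B_Y+h^*(\Theta-\Lambda_S),\qquad L=B^{=1}-\lfloor B\rfloor,\qquad
\mathcal F=h_*\mathcal O_Y(L).
$$
Then $(Y,B)$ is an snc pair, and so $L$ is Cartier. If a prime divisor
$F$ on $Y$ lies over $E$, then
\begin{equation}\label{eq-coeff}
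1-\mult_FB=A(F)-m_F\ord_E(\Theta-\Lambda_S).
\end{equation}

We first check that $\mathcal F\subset\mathcal O_S$. On $Z_U$ we have
$L=\lceil-\Delta_Z^{<1}\rceil$. By \eqref{eq-qlc}, the local sections
of $\mathcal F$ are therefore rational functions on $S$. Given a prime
divisor $P$ on $S$, choose $F$ on $Y$ with $A(F)=m_Ft(P)$. By
\eqref{eq-coeff}, $\mult_FB$ is $1$ if $P\subset\Theta$ and is $1-m_F$
otherwise. In both cases $\mult_FL<m_F$. Hence no local section of
$\mathcal F$ has a pole along $P$.

Next, we check that $\mathcal F=\mathcal O_S$ at the generic point of
$\Gamma$. Let $F$ be a component of $B$ with $h(F)\supset\Gamma$. If
$F$ is horizontal, then $\mult_FB=1-A(F)\leq 1$. Otherwise, $F$ lies
over some $E$, and $t(E)=A_S(E)$, since for $k=1$ we must have
$E=\Theta_1$. Then \eqref{eq-coeff} gives
$$
1-\mult_FB\geq m_F\bigl(A_S(E)-\ord_E(\Theta-\Lambda_S)\bigr)
=m_FA_{S,\Theta}(E)\geq 0.
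$$
Thus $L$ is effective over the generic point of $\Gamma$, as required.

Since $(K_S+\Theta)|_\Gamma=K_\Gamma$, restriction now gives an exact
sequence
\begin{equation}\label{eq-seq}
\mathcal F\otimes\mathcal O_S(K_S+\Theta)\longrightarrow
\mathcal O_\Gamma(K_\Gamma)\longrightarrow\mathcal Q\longrightarrow 0
\end{equation}
with $\Supp\mathcal Q\subsetneq\Gamma$. Suppose that $-M_S$ is
$\pi$-ample. From $K_Y+B_Y\sim_{\mathbb R}0$ we get
$$
L+h^*(K_S+\Theta)-(K_Y+B^{=1}+\{B\})\sim_{\mathbb R}h^*(-M_S).
$$
By Theorem \ref{thm-van}, $R^d\pi_*$ kills the first term of
\eqref{eq-seq}. This functor is right exact on coherent sheaves,
because the fibers of $\pi$ have dimension at most $d$. Therefore
$$
R^d\pi_*\mathcal O_\Gamma(K_\Gamma)\simeq R^d\pi_*\mathcal Q.
$$
The generic fiber of $\Gamma\to\pi(\Gamma)$ is smooth and projective
of dimension $d$, and it meets $\Supp\mathcal Q$ in dimension less
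than $d$. At the generic point of $\pi(\Gamma)$, the right-hand side
is thus zero, while the left-hand side is nonzero by Serre duality.
This is a contradiction.
\end{proof}

\begin{thm}\label{thm-nef}
There is a model $S_0$ such that, for every model $S$ dominating
$S_0$, we have $t=A_S$ and $M_S$ is nef.
\end{thm}

\begin{proof}
The first two steps prove the equality, and the last two prove
nefness.

\begin{step}\label{step1}
We show that $t\leq A_{S'}\leq A_S$ for every morphism of models
$\sigma\colon S'\to S$.

First let $\sigma$ be the blow-up of a smooth subvariety of
codimension at least two, with exceptional divisor $E$. If
$t(E)>A_S(E)$, then $-M_{S'}$ is $\sigma$-ample by
\eqref{eq-compare}. This contradicts Lemma \ref{lem-key}, applied on
$S'$ with $\Theta=E$ and $\pi=\sigma$. Hence the sum in
\eqref{eq-compare} is effective, and $A_{S'}\leq A_S$ in this case.

By Hironaka's theorem, any divisor $E$ of $\mathbb C(X)$ appears on a
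model $S''$ obtained from $S$ by a sequence of such blow-ups. Thus
$t(E)=A_{S''}(E)\leq A_S(E)$, and this holds for every model $S$. It
follows that the sum in \eqref{eq-compare} is effective for arbitrary
$\sigma$, which gives $A_{S'}\leq A_S$ in general.
\end{step}

\begin{step}\label{step2}
Fix $i$. Take a smooth projective variety $V^\flat$ birational to
$Z_i$ that maps to a model, and apply Theorem \ref{thm-tor} with
$D^\flat=\Supp B_{V^\flat}$. We obtain a model $S_i$ and an
equidimensional toroidal morphism $g\colon(V,D)\to(S_i,\Sigma)$ with
$\Supp B_V\subset D$. We claim that
\begin{equation}\label{eq-tor}
B_V+g^*(\Sigma-\Lambda_{S_i})\leq D.
\end{equation}
Along a horizontal prime divisor, the left-hand side has coefficient
at most one, and zero unless the divisor lies in $D$. By
equidimensionality, a vertical prime divisor $F$ on $V$ maps onto a
prime divisor $P$ on $S_i$. Its coefficient on the left is
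$$
1-A(F)+m_F\bigl(\mult_P\Sigma-1+t(P)\bigr)
\leq 1+m_F(\mult_P\Sigma-1).
$$
If $P\subset\Sigma$, then this bound is one and $F\subset D$.
Otherwise the bound is at most zero. This proves \eqref{eq-tor}.

Now let $F$ be any divisor of $\mathbb C(Z_i)$ lying over some $E$. By
\eqref{eq-tor} and Lemma \ref{lem-tor},
$$
A(F)-m_F\ord_E(\Sigma-\Lambda_{S_i})\geq A_{V,D}(F)
\geq m_FA_{S_i,\Sigma}(E).
$$
In other words, $A(F)/m_F\geq A_{S_i}(E)$.

Let $S_0$ be a model dominating all the $S_i$. If $S$ dominates $S_0$,
then the last inequality and Step \ref{step1} give
$$
t\geq\min_iA_{S_i}\geq A_S\geq t.
$$
So $t=A_S$. By \eqref{eq-compare}, it follows that
$M_{S'}=\sigma^*M_S$ for every morphism of models
$\sigma\colon S'\to S$.
\end{step}

\begin{step}\label{step3}
Let $S$ dominate $S_0$, and suppose that $M_S\cdot C_0<0$ for an
irreducible curve $C_0$. We show that, after replacing $S$ with a
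higher model, there is a reduced snc divisor
$\Theta=\Theta_1+\cdots+\Theta_{n-1}$ whose components intersect in a
smooth irreducible curve $C$ with $M_S\cdot C<0$.

If $n=1$, take $\Theta=0$ and $C=S$. If $n\geq 2$, pass to a log
resolution of the ideal of $C_0$. It contains a smooth prime divisor
$\Theta_1$ that maps onto $C_0$. Let $\Theta_2,\ldots,\Theta_{n-1}$ be
general very ample divisors. By Bertini's theorem, $\Theta$ is snc and
$C$ is a smooth irreducible curve. It meets every fiber of
$\Theta_1\to C_0$, so it maps onto $C_0$. The moduli divisor commutes
with pull-back by Step \ref{step2}, and is therefore negative on $C$.
\end{step}

\begin{step}\label{step4}
We contract $C$ after blowing up finitely many of its points. Choose a
very ample divisor $H_1$ such that
$\mathcal I_C\otimes\mathcal O_S(H_1)$ is globally generated. A
general member of $|2H_1|$ cuts out a reduced finite set $Q$ on $C$,
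and $\mathcal I_Q\otimes\mathcal O_S(2H_1)$ is globally generated. Let
$\sigma\colon S'\to S$ be the blow-up of $Q$, write
$\mathcal I_Q\cdot\mathcal O_{S'}=\mathcal O_{S'}(-G)$, and let $C'$
be the strict transform of $C$. The linear system $|2\sigma^*H_1-G|$
is free. Let $\pi\colon S'\to T$ be the morphism it defines.

The only curve contracted by $\pi$ is $C'$. Indeed,
$$
(2\sigma^*H_1-G)\cdot C'=2H_1\cdot C-\#Q=0.
$$
A curve in $G$ is not contracted, since $-G$ is $\sigma$-ample. For
any other irreducible curve $C''\neq C'$, some member of $|H_1|$
contains $C$ but not $\sigma(C'')$. Hence
$(\sigma^*H_1-G)\cdot C''\geq 0$, and
$$
(2\sigma^*H_1-G)\cdot C''\geq\sigma^*H_1\cdot C''>0.
$$

It follows that the fibers of $\pi$ have dimension at most one. It
also follows that $-M_{S'}$ is $\pi$-ample, because
$M_{S'}\cdot C'=M_S\cdot C<0$. On the other hand, $t=A_{S'}$, and the
strict transform of $\Theta$ is an snc divisor whose components
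intersect exactly in $C'$. This contradicts Lemma \ref{lem-key} with
$\Gamma=C'$ and $d=1$.
\end{step}
Hence $M_S$ is nef.
\end{proof}

\section{Subadjunction for qlc strata}\label{sec-proof}

It remains to absorb the moduli divisor into the ample divisor $H$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-adj}, we may assume that $X=W$. There is nothing
to prove if $X$ is a point, so we are in the setting of Section
\ref{sec-thresholds}.

Take a normal projective completion of $X^\nu$. By Hironaka's theorem,
we can resolve its singularities and then blow up smooth centers to
reach a model $S$ dominating the model $S_0$ of Theorem \ref{thm-nef}.
Let $X'\subset S$ be the preimage of $X^\nu$, with its projective
birational morphism $p\colon X'\to X^\nu$. By construction, there is
an effective $p$-exceptional divisor $R$ on $X'$ with $-R$ $p$-ample.
Put
$$
B=\Lambda_S|_{X'}+p^*\nu^*\omega,\qquad M=M_S|_{X'},
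$$
so that
\begin{equation}\label{eq-cbf}
K_{X'}+B+M=p^*\nu^*\omega.
\end{equation}
Since $K_S+\Lambda_S$ commutes with pull-back to higher models,
further blow-ups allow us to assume that $\Supp B\cup\Supp R$ is snc.

For every divisor $E$ with a center on $X$, Theorem \ref{thm-nef} and
\eqref{eq-A} give
$$
A_{X',B}(E)=t(E)-\ord_E\omega\geq 0.
$$
In particular, $B$ is a subboundary. Moreover, the condition in Lemma
\ref{lem-ideal} says that all log discrepancies of $(X',B-\ddiv(u))$
over $X_0$ are positive. This is equivalent to
$\ddiv(u)\geq\lfloor B\rfloor$ over $X_0$. The inequality is
necessary, as one sees from the prime divisors on $X'$. It is
sufficient, since it implies $B-\ddiv(u)\leq\{B\}$ and $(X',\{B\})$ is
kawamata log terminal. Thus the sheaf
$\mathcal J=p_*\mathcal O_{X'}(-\lfloor B\rfloor)$ satisfies
\begin{equation}\label{eq-ideal}
\nu_*\mathcal J=\mathcal I_{\Nqklt(X,\omega)}
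\quad\text{and}\quad
\mathcal J=\mathcal I_{\Nqklt(X,\omega)}\cdot\mathcal O_{X^\nu},
\end{equation}
where the second equality follows from the first because $\nu$ is
finite. In particular, $\mathcal J\subset\mathcal O_{X^\nu}$. As $p$
is an isomorphism over the codimension one points of $X^\nu$, this
shows that $p_*B$ is effective.

Choose a small rational number $\varepsilon>0$ such that
$p^*H-\varepsilon R$ is ample and
$\lfloor B+\varepsilon R\rfloor=\lfloor B\rfloor$. Let $H_S$ be an
ample divisor on $S$. Since $M_S$ is nef,
$$
p^*H-\varepsilon R+M
=\bigl(p^*H-\varepsilon R-\delta H_S|_{X'}\bigr)
+(M_S+\delta H_S)|_{X'}
$$
is a sum of two ample $\mathbb R$-divisors for small rational
$\delta>0$. By Bertini's theorem, it is $\mathbb R$-linearly
equivalent to an effective $\mathbb R$-divisor $G$ with
$\lfloor G\rfloor=0$ such that $G$ has no component in common with $B$
or $R$, and $\Supp B\cup\Supp R\cup\Supp G$ is snc. Put
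$$
\Delta'=B+\varepsilon R+G,\qquad \Delta=p_*\Delta'=p_*B+p_*G.
$$
Then $\Delta$ is a boundary and
$\lfloor\Delta'\rfloor=\lfloor B\rfloor$. By \eqref{eq-cbf}, we have
$K_{X'}+\Delta'\sim_{\mathbb R}p^*(\nu^*\omega+H)$. Consequently,
$$
K_{X^\nu}+\Delta\sim_{\mathbb R}\nu^*\omega+H
\quad\text{and}\quad
K_{X'}+\Delta'=p^*(K_{X^\nu}+\Delta).
$$
Hence $\mathcal J(X^\nu,\Delta)=\mathcal J$, and \eqref{eq-ideal}
gives both assertions on the non-klt locus.

Finally, suppose that $[X,\omega]$ has a $\mathbb Q$-structure and
that $H$ is a $\mathbb Q$-divisor. We can then take the $r_k$ in
\eqref{eq-form} rational. The values of $t$ are rational by Lemma
\ref{lem-min}, so $B$ and $M$ are $\mathbb Q$-divisors. Choosing $G$
to be a $\mathbb Q$-divisor with
$G\sim_{\mathbb Q}p^*H-\varepsilon R+M$, we obtain a
$\mathbb Q$-divisor $\Delta$ with
$K_{X^\nu}+\Delta\sim_{\mathbb Q}\nu^*\omega+H$.
\end{proof}

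\end{document}
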